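\documentclass[11pt,aps,pra,tightenlines,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,physics,booktabs}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\begin{document}

\title{Lookahead Gadgets for a Reaction-Limited \\ Quantum Computer Architecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fault-tolerant quantum computer ordinarily resolves one layer of non-Clifford gates per reaction time $\gamma$ of its decoders and controllers. Recent system-level estimates therefore assign a runtime of at least $\gamma N_T$ to a circuit of $N_T$ sequential $T$ gates. In this work, we reduce this runtime to $\gamma N_T/k$, plus a fixed start-up time, for any constant $k$ and with no change in decoder speed. To this end, we encode the correction qubits of $k$ consecutive gates before their measurement bases are known, in such a way that one layer of $X$ and $Z$ measurements reproduces all $k$ adaptive measurements. The resulting lookahead gadgets are exact and deterministic. Resolving two rotations per reaction takes nine logical qubits and four Toffoli gates per pair, and three or four rotations take at most 35 or 217 logical qubits. For arbitrary $k$, we construct gadgets of size $225^k\,\mathrm{poly}(k)$, and we extend them to layers of parallel gates. Existing depth-compression methods use more than ten non-Clifford layers per block, whereas our gadgets use a single reaction per block in the steady state. Finally, using a published latency model, we find that the decoder speedup needed to execute a circuit of $5.11\times10^{11}$ $T$ gates in 90 days falls from a factor of 20 to a factor of 5 for $k=2$ and 2 for $k=4$, at the price of more qubits and magic states.
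\end{abstract}

\maketitle

\section{Introduction}

Fault-tolerant quantum computation (FTQC) based on magic state injection alternates between logical measurements and classical decisions. Each injected $T$ gate leaves behind a qubit whose measurement basis depends on earlier outcomes, and those outcomes are unknown until they have been decoded. Teleportation can remove the Clifford operations from the critical path, but the chain of decisions remains~\cite{Fowler2012,Litinski2019,Gidney2019}. A computation that advances by one link of this chain per \emph{reaction time} is conventionally called time-optimal.

Khalid et al.~\cite{Khalid2025} have quantified this limit for a surface code architecture. They identify the reaction time $\gamma_\text{QM}$ of a stored correction qubit as the bottleneck, and obtain a runtime of $\gamma_\text{QM}N_T$ for $N_T$ sequential rotations. They conclude that decoders must become at least ten times faster, and that beyond this point communication latency prevents further progress. Parallel decoding and speculation can shorten or partly hide each reaction~\cite{Skoric2023,Awasthi2026}. The number of reactions, or \emph{reaction depth}, can also be lowered for particular subroutines, such as Boolean logic and single-qubit rotations~\cite{Kang2026,Kim2025}.

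Methods that compress general circuits have appeared only recently. Any unitary has a constant-depth implementation using fanout and exponentially many ancillas~\cite{Nehoran2026,Cao2026}. Folkertsma and Speelman~\cite{Folkertsma2026} compress $k$ layers of $T$ gates on $n$ qubits to a $T$ depth of at most 122, by an unoptimized count, using $n^{\mathcal O(k^2)}$ qubits. Their subsequent work, described in Ref.~\cite{Grewal2026}, reaches constant depth at polynomial width for all circuits of logarithmic depth. Grewal and Parham~\cite{Grewal2026} reduce any constant number of non-Clifford layers to eleven layers of single-qubit diagonal gates. Applied block by block, these results already imply that the reaction limit can be exceeded asymptotically. However, they give no gain until a block is deeper than the constant to which it is compressed, and their overhead grows at least exponentially with that depth.

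In this work, we bring the cost of a block down to one reaction, so that the gain begins at two rotations. First, we construct explicit \emph{lookahead gadgets} that resolve any two, three, or four consecutive rotations with one layer of conditional measurements. Second, we construct such gadgets for any number of layers, with singly exponential overhead. Third, we show that they can be pipelined, which gives a circuit of $T$ depth $D$ a reaction depth of $\lceil D/k\rceil+\mathcal O(k)$. We also prove that a controller restricted to parities cannot operate such a gadget, even for $k=2$. Our count of one reaction per block is a steady-state count. It relies on processing a block before its control information arrives, as in earlier studies of quantum precomputation~\cite{Huggins2024,BeneWatts2025}.

We proceed as follows. In \cref{sec:background}, we recall post-corrected rotations and the latency model. In \cref{sec:gadgets}, we define and construct the gadgets, and in \cref{sec:pipeline}, we derive the runtime of a computation that uses them. We discuss the consequences for resources and decoders in \cref{sec:estimates}, and conclude in \cref{sec:conclusion}. The longer derivations are given in the appendices.

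\section{Background}
\label{sec:background}

\subsection{Post-Corrected Rotations}
\label{sec:cascade}

Bits are added modulo 2. We write $\bra{b,y}$ for the outcome $y\in\{0,1\}$ of measuring a qubit in the $X$ basis ($b=0$) or the $Z$ basis ($b=1$). For a bit string $m$, the bra $\bra{b,m}$ describes a register whose qubits are all measured in the basis $b$. The symbol $\propto$ denotes equality up to a scalar, which may depend on the outcomes and may vanish.

Up to a final Clifford operation, a Clifford+$T$ circuit is a sequence of rotations $e^{-i\pi P_j/8}$ about signed Pauli operators $P_j$. The post-corrected gadget~\cite{Litinski2019} implements one rotation using three fixed measurements, with outcomes $m_1,m_2,m_3\in\{\pm1\}$, and a measurement of a \emph{correction qubit}, with outcome $m_4$. As derived in Appendix~A of Ref.~\cite{Khalid2025}, it applies
\begin{equation}
P^{(1-m_3m_4)/2}\,e^{-im_2\pi P/8}
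\qquad\text{or}\qquad
P^{(1-m_1m_3m_4)/2}\,e^{im_2\pi P/8}
\end{equation}
when the correction qubit is measured in the $Z$ or the $X$ basis, respectively. We absorb $m_1$ and $m_3$ into the Pauli frame of the correction qubit, so that the byproduct of rotation $j$ is $P_j^{y_j}$, where $y_j$ is the outcome bit.

An earlier byproduct that anti-commutes with $P_j$ reverses the required sign of the rotation. Correction qubit $j$ must therefore be measured in the basis
\begin{equation}
b_j=a_j+\sum_{i<j}A_{ji}\,y_i, \label{eq:cascade}
\end{equation}
where $A_{ji}=1$ if $P_i$ and $P_j$ anti-commute, $A_{ji}=0$ otherwise, and the \emph{offset} $a_j$ is determined by $m_2$. We regard $A$ as a directed acyclic graph, with an edge $i\to j$ if $i<j$ and $A_{ji}=1$.

\Cref{eq:cascade} also holds within any \emph{block} of $K$ consecutive rotations, once the outcomes of earlier blocks are included in the offsets. The adaptive measurement of the block is then described by the bras
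\begin{equation}
\bra{\Phi_{a,y}}=\bigotimes_{j=1}^K\bra{b_j,y_j}. \label{eq:basis}
\end{equation}
For fixed $a$, these form an orthonormal basis, because two strings $y$ use the same $b_j$ at the first position at which they differ. The graph is known at compile time, and the correction qubits are available soon after injection. Only the offsets arrive late.

\subsection{The Reaction Time Model}
\label{sec:model}

In the model of Ref.~\cite{Khalid2025}, a decoder takes a time $\tau_\text{decoding}(N)=\alpha N^\beta$ per round of $N$ detectors. At code distance $d$, the reaction times for a quantum memory and for a lattice surgery are
\begin{align}
\gamma_\text{QM}&=6d\,\tau_\text{decoding}(d^2)+\tau_\text{com}, \label{eq:gamma}\\
\gamma_\text{LS}&\approx3d\,(4^\beta+3^\beta+1)\,\tau_\text{decoding}(d^2)+\tau_\text{com},
\end{align}
where $\tau_\text{com}\approx10~\mu$s is the communication latency. The fastest decoder considered there~\cite{Barber2025} has $\alpha=5.53\times10^{-11}$~s and $\beta=1.34$. At $d=31$, this gives $\gamma_\text{QM}\approx112~\mu$s and $\gamma_\text{LS}\approx611~\mu$s. Different surgeries can be decoded concurrently, so only $\gamma_\text{QM}$ is paid at every link of the chain in \cref{eq:cascade}.

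\section{Lookahead Gadgets}
\label{sec:gadgets}

A lookahead gadget for a block of $K$ correction qubits consists of an encoding isometry $V$, a division of its output qubits into groups $G_0,\dots,G_K$, and a classical function $f$. The encoding does not depend on the offsets. When they arrive, every qubit in $G_j$ is measured in the basis $a_j$, with $a_0=0$, and all of these measurements take place simultaneously. We require that, for all offsets $a$ and all outcomes $m=(m^{(0)},\dots,m^{(K)})$,
\begin{equation}
\Big(\bigotimes_{j=0}^K\bra{a_j,m^{(j)}}\Big)V=\lambda(a,m)\bra{\Phi_{a,f(a,m)}} \label{eq:def}
\end{equation}
for some scalar $\lambda(a,m)$.

This condition makes the gadget an exact substitute for the adaptive measurement. Multiplying \cref{eq:def} by its adjoint and summing over $m$ gives
\begin{equation}
I=\sum_y\Big(\sum_{m:\,f(a,m)=y}|\lambda(a,m)|^2\Big)\dyad{\Phi_{a,y}},
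\end{equation}
so every inner sum equals one. Hence, $y=f(a,m)$ has the correct distribution, and any system entangled with the block is left in the correct conditional state.

\subsection{Forwarding a Measurement Outcome}
\label{sec:forward}

Our basic step measures a qubit $c$ in a basis that is chosen late, and lets its outcome $y$ control a Clifford gate on a register $R$ without passing through the decoder. For a bit string of any even length, let $q(x)=x_1x_2+x_3x_4+\cdots$, and let $J$ exchange the two bits of each pair. Then
\begin{equation}
q(x+x')=q(x)+q(x')+x\cdot Jx',
\qquad
\sum_{s\in\mathbb F_2^\sigma}(-1)^{q(s)+s\cdot t}=2^{\sigma/2}(-1)^{q(t)}. \label{eq:q}
\end{equation}
Suppose that $R$ has an even number $n$ of qubits. We use a bilinear map $\mu:\mathbb F_2^n\times\mathbb F_2^n\to\mathbb F_2^\sigma$ that satisfies the \emph{composition formula}
\begin{equation}
q(\mu(u,v))=q(u)\,q(v). \label{eq:composition}
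\end{equation}
For $n=2$, we can take $\mu(u,v)=(u_1v_1,u_2v_2)$. Appendix~\ref{sec:composition} gives maps with $n^2/2$ monomials for every even $n$, including ones with $(n,\sigma)=(8,8)$ and $(28,124)$.

We introduce registers $u$, $v$, and $s$, and define the isometry
\begin{equation}
E\ket{\chi}_c\ket{x}_R=2^{-(n+\sigma)/2}\sum_{u+v=x}\sum_s(-1)^{q(s)+s\cdot\mu(u,v)}
\big(Z^{q(v)}X^{q(u)}\ket{\chi}_c\big)\ket{x}_R\ket{u}\ket{v}\ket{s}. \label{eq:E}
\end{equation}
To implement it, we prepare $u$ and $s$ in $\ket{+}$ states, compute $v=x+u$ using CNOT gates, and apply the indicated controlled gates. Counting a CCZ gate as a Toffoli gate, this takes $n+n^2/2$ Toffoli gates in two layers of commuting gates.

In the first mode, we measure $c$ and $u$ in the $X$ basis, obtaining $m_c$ and $m_u$, and we measure $v$ and $s$ in the $Z$ basis. Only the term with $u=x+v$ survives, and
\begin{equation}
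\bra{0,m_c}Z^{q(v)}X^{q(u)}=(-1)^{y\,q(u)}\bra{0,y},\qquad y=m_c+q(v). \label{eq:y0}
\end{equation}
The exponent of the sign that multiplies $\ket{x}_R$ is $y\,q(u)+m_u\cdot u+q(s)+s\cdot\mu(u,v)$. Up to terms independent of $x$, it equals $y\,q(x)+\zeta\cdot x$, where $\zeta$ is defined by
\begin{equation}
\zeta\cdot x=(m_u+yJv)\cdot x+s\cdot\mu(x,v). \label{eq:zeta0}
\end{equation}

In the second mode, we measure $c$ and $u$ in the $Z$ basis, and we measure $v$ and $s$ in the $X$ basis, obtaining $m_v$ and $m_s$. Now $v=x+u$, and
\begin{equation}
\bra{1,m_c}Z^{q(v)}X^{q(u)}=(-1)^{y\,q(v)+q(u)q(v)}\bra{1,y},\qquad y=m_c+q(u). \label{eq:y1}
\end{equation}
The unwanted term $q(u)q(v)$ arises because $X$ and $Z$ anti-commute, and the purpose of the register $s$ is to cancel it. By \cref{eq:q,eq:composition}, the sum over $s$ contributes the exponent
\begin{equation}
q(\mu(u,v)+m_s)=q(u)q(v)+Jm_s\cdot\mu(u,v)+q(m_s).
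\end{equation}
Including the term $m_v\cdot v$, the total exponent is again $y\,q(x)+\zeta\cdot x$ up to a constant, with
\begin{equation}
\zeta\cdot x=(m_v+yJu)\cdot x+Jm_s\cdot\mu(u,x). \label{eq:zeta1}
\end{equation}
Here, each pair of qubits in $s$ acts as the delayed-choice CZ gate of Ref.~\cite{Gidney2019}, applied to two components of $\mu$. Its byproducts are Pauli operators in both modes because $\mu$ is bilinear.

Let us append Hadamard gates on $v$ and $s$ to $E$, and call the $1+2n+\sigma$ qubits $(c,u,v,s)$ a group. We have shown that measuring the whole group in the basis $a$ applies an operator proportional to
\begin{equation}
\bra{a,y}_c\otimes\Theta_{y,\zeta},\qquad \Theta_{y,\zeta}=\sum_x(-1)^{y\,q(x)+\zeta\cdot x}\dyad{x}_R, \label{eq:forward}
\end{equation}
where $y$ and $\zeta$ are known functions of the outcomes.

\subsection{Gadgets for Two, Three, and Four Rotations}
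\label{sec:small}

The gate $\Theta_{y,\zeta}$ can be turned into a change of measurement basis. Let $C$ be the Clifford gate that multiplies the $X$ basis state with label $t$ by $(-1)^{q(t)}$. It satisfies $C^2=I$ and
\begin{equation}
\bra{b,m}C\propto\sum_x(-1)^{b\,q(x)+x\cdot J^bm}\bra{x},
\end{equation}
with a nonzero scalar. This is immediate for $b=0$, and for $b=1$ it follows from $\mel{m}{C}{x}=2^{-n/2}(-1)^{q(m+x)}$. Consequently,
\begin{equation}
\bra{b,m}C\,\Theta_{y,\zeta}\,C\propto\bra{b+y,\;J^{b+y}(J^bm+\zeta)}. \label{eq:shift}
\end{equation}
A measurement that is physically performed in the basis $b$ thus acts as a measurement in the basis $b+y$, with a known relabelling of its outcome.

We now build a gadget by working backwards through the block. A correction qubit with no outgoing edges forms a group by itself. Suppose that we have a gadget for the qubits after $j$, and that $j$ has outgoing edges. We pad each group $G_i$ with $j\to i$ to even size using a $\ket{+}$ ancilla, and let $R$ be the union of these groups. We then apply $C$ to $R$, apply $E$ to qubit $j$ and $R$, and apply $C$ again. The group created by $E$ is $G_j$.

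By \cref{eq:forward}, measuring $G_j$ in the basis $a_j$ measures qubit $j$ in that basis. By \cref{eq:shift}, each group $G_i$ in $R$ is then effectively measured in the basis $a_i+y_j$. These are the offsets that \cref{eq:cascade} prescribes for the rest of the block, so \cref{eq:def} follows by induction.

For two anti-commuting rotations, $R$ consists of the second correction qubit and its padding, so $n=\sigma=2$. The gadget has $7+2=9$ qubits and four Toffoli gates. The controller finds $y_1$ from \cref{eq:y0} or \cref{eq:y1}. If $m$ is the outcome on $R$, then $y_2$ is the first bit of $J^{a_2+y_1}(J^{a_2}m+\zeta)$.

For longer blocks, it helps to simplify the graph first. Applying $X$ to correction qubit $j$ replaces its outcome with $y_j+b_j$. Substitution in \cref{eq:cascade} shows that this toggles every edge from a predecessor of $j$ to a successor of $j$, and adds $a_j$ to the offsets of the successors. For three rotations, we can therefore delete the edge $1\to3$ whenever $1\to2\to3$ is present. The first qubit then has $n\le8$, so the gadget has at most $25+8+2=35$ qubits and $40+4=44$ Toffoli gates.

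For four rotations, we first treat the last three in this way. If $1\to2\to3\to4$ is present, we next delete $1\to3$ by the move at qubit 2, which leaves $n\le26+2=28$ for the first qubit. If instead $1\to2$, $2\to3$, or $3\to4$ is absent, then $n$ is at most $8+2$, $8+8+2$, or $14+2+2$, respectively. In every case, the gadget has at most $181+26+8+2=217$ qubits and $420+44=464$ Toffoli gates.

\subsection{Gadgets for Any Number of Layers}
\label{sec:general}

The recursion above works for every block, but it roughly squares the size at each step. A different construction is preferable for deep blocks. Suppose that the block consists of $k$ layers, each containing at most $w$ mutually commuting rotations. We prove in Appendices~\ref{sec:linearization} and~\ref{sec:switch} that it has a lookahead gadget with
\begin{equation}
\mathcal O\big(wk^3(10w+5)^{2k}\big)\ \text{qubits}
\qquad\text{and}\qquad
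\mathcal O\big(wk^4(10w+5)^{2k}\big)\ \text{$T$ gates}, \label{eq:size}
\end{equation}
whose encoder has at most $3k+1$ layers of commuting rotations. The function $f$ has a Boolean circuit of depth $\mathcal O(k^2\log^2(2w))$ and of size polynomial in that of the gadget. For sequential rotations, $w=1$, and the exponential factor is $225^k$.

The construction has two steps. We first replace all feedforward within the block by a Toffoli circuit, after which each offset acts as a diagonal gate placed just before a fixed measurement. We then attach ancillas that switch each of these diagonal gates on or off according to the basis in which they are measured.

\subsection{Necessity of Nonlinear Classical Processing}
\label{sec:nogo}

At least one layer of conditional measurements is needed for a block, as $X$ and $Z$ cannot be measured jointly on its first qubit. Attaining this minimum requires a controller that can multiply outcomes, unlike the parity logic of an ordinary Pauli frame.

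To see this, take two anti-commuting rotations and set $a_2=0$. The observable with value $(-1)^{y_2}$ is
\begin{equation}
O_{a_1}=\tfrac12\,I\otimes(X+Z)+\tfrac12\,Q_{a_1}\otimes(X-Z),\qquad Q_0=X,\quad Q_1=Z.
\end{equation}
Direct multiplication gives $O_0O_1+O_1O_0=I$. If $y_2$ were an affine function of $m$ for each $a_1$, then \cref{eq:def} would give signed Pauli operators $S_0$ and $S_1$ with $S_{a_1}V=VO_{a_1}$. The unitaries $O_0$ and $O_1$ would then either commute or anti-commute, so $O_0O_1+O_1O_0$ would have norm 2 or 0. This is a contradiction. The argument holds for every encoding and for arbitrary commuting multi-qubit Pauli measurements.

\section{Runtime of a Computation with Lookahead}
\label{sec:pipeline}

The encoder $V$ contains non-Clifford gates, and so it incurs reactions of its own. These do not accumulate along the circuit. The encoder acts only on the correction qubits of its block and on fresh ancillas, and the Pauli frame of those correction qubits is fixed by the unconditional measurements of their own rotation gadgets. Hence, it can be executed using ordinary post-corrected rotations, with no reference to the outcomes $y$ of any other block. Its final Pauli frame only flips known bits of $m$.

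Let $\tau_\text{inj}$ be the time in which the core processor injects one block. Let $\tau_\text{enc}$ be the further time needed to encode the block and decode all of its surgeries, including any memory rounds needed before readout. Neither time depends on the length of the circuit. Let $t_f$ be the time needed to evaluate $f$, and set
\begin{equation}
\Delta=\max\{\gamma_\text{QM}+t_f,\ \tau_\text{inj}\}.
\end{equation}
We schedule block $g$ to finish injection at time $g\Delta$ and to be measured at time $g\Delta+\tau_\text{enc}$. Its patches are measured simultaneously and decoded by separate decoding units. Its outcomes therefore determine the next offsets within a time $\gamma_\text{QM}+t_f\le\Delta$, which is when block $g+1$ needs them. By induction, the schedule never stalls, and a circuit of $T$ depth $D$ finishes in a time
\begin{equation}
t_\text{circuit}\le\big(\lceil D/k\rceil+1\big)\Delta+\tau_\text{enc}. \label{eq:runtime}
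\end{equation}
At most $\lceil\tau_\text{enc}/\Delta\rceil+1$ blocks are stored at once. Counting reactions alone, the reaction depth is $\lceil D/k\rceil+\mathcal O(k)$, and the added workspace is independent of $D$.

For a sequential circuit, $D=N_T$ and $\tau_\text{inj}=k\tau_\text{logical}$, where $\tau_\text{logical}$ is the logical cycle time. With the $0.35~\mu$s stabilization round of Ref.~\cite{Khalid2025}, we have $\tau_\text{logical}\approx11~\mu$s at $d=31$, so serial injection is fast enough for $k\le10$. For larger $k$ or shorter reaction times, the injections can be parallelized by teleportation, at additional space cost~\cite{Fowler2012,Litinski2019}. When $t_f\ll\gamma_\text{QM}$, \cref{eq:runtime} becomes
\begin{equation}
t_\text{circuit}\approx\frac{\gamma_\text{QM}N_T}{k}. \label{eq:main}
\end{equation}
The factor $k$ divides the communication latency as well as the decoding time.

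\section{Effects of Lookahead on Resource Requirements}
\label{sec:estimates}

We now evaluate \cref{eq:main} for the two circuits studied in Ref.~\cite{Khalid2025}. These are a Fermi--Hubbard circuit with 2562 logical qubits and $N_T=4\times10^6$, and an NMR circuit with 241 logical qubits and $N_T=5.11\times10^{11}$. The values in this section are obtained by substitution into the model of \cref{sec:model}, neglecting $t_f$. We keep $d=31$, as in the decoder analysis of that work. The NMR circuit requires a somewhat larger distance, which would lengthen its runtime for every $k$.

\subsection{Speed of Decoding Units}

Combining \cref{eq:gamma,eq:main}, the decoding time per round needed to meet a target runtime is
\begin{equation}
\tau_\text{decoding}(d^2)=\frac{k\,t_\text{circuit}/N_T-\tau_\text{com}}{6d}.
\end{equation}
This relaxes the requirement by more than a factor of $k$, and the benefit is greatest for targets near the communication limit. As shown in \cref{tab:results}, executing the NMR circuit in 90 days requires a decoder that is about 20 times faster without lookahead, but only twice as fast for $k=4$. Runtimes below 59 days, which no decoder can deliver for $k=1$, also become possible.

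\begin{table}[tb]
\centering
\begin{tabular}{ccccccc}
\toprule
 & \multicolumn{2}{c}{Gadget size} & Fermi--Hubbard & \multicolumn{3}{c}{NMR}\\
\cmidrule(lr){2-3}\cmidrule(lr){5-7}
$k$ & Qubits & Toffoli gates & runtime (s) & Runtime (days) & Floor (days) & Decoder speedup\\
\midrule
1 & 1 & 0 & 448 & 663 & 59 & 19.6\\
2 & 9 & 4 & 224 & 332 & 30 & 5.0\\
3 & 35 & 44 & 149 & 221 & 20 & 2.9\\
4 & 217 & 464 & 112 & 166 & 15 & 2.0\\
\bottomrule
\end{tabular}
\caption{Upper bounds on the gadget size per block, and runtimes for $\gamma_\text{QM}\approx112~\mu$s. The row $k=1$ is the scheme of Ref.~\cite{Khalid2025}. The floor is $\tau_\text{com}N_T/k$, the runtime with instantaneous decoding and parallel injection. The last column gives the decoder speedup needed for a runtime of 90 days.}
\label{tab:results}
\end{table}

\subsection{Space and Magic State Costs}

A Toffoli gate is a product of seven commuting $\pi/8$ rotations, and it can be implemented with four $T$ gates if an additional measurement is allowed~\cite{Jones2013}. For $k=2$, the machine thus consumes 30 or 18 magic states per reaction in place of one. Intermediate speeds are obtained by pairing only some of the rotations, with each reaction saved costing four Toffoli gates. The gadgets for $k=3$ and $k=4$ need much larger factories, and we regard \cref{eq:size} as an asymptotic result.

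The storage cost for $k=2$ can be estimated roughly. The initial decoding and the two Toffoli layers take about $3\gamma_\text{LS}+2\gamma_\text{QM}\approx18\gamma_\text{QM}$. Allowing for the surgeries themselves, some 20--25 blocks are in the pipeline. With two Toffoli gates in each layer, a block holds nine qubits and up to 14 correction qubits of its own. This amounts to about 500 logical qubits, before routing and factories. It is a fifth of the width of the Fermi--Hubbard circuit, but twice that of the NMR circuit.

\section{Conclusion}
\label{sec:conclusion}

In this paper, we have shown that any $k$ layers of post-corrected rotations can be resolved exactly by one layer of conditional measurements. Because the required encoding is independent of the pending outcomes, it can be pipelined, and the reaction-limited runtime falls from $\gamma_\text{QM}N_T$ to $\gamma_\text{QM}N_T/k$. The smallest gadget doubles the speed of any sequential reaction-limited circuit, using nine logical qubits and four Toffoli gates per pair of rotations.

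Our analysis is at the logical level. We have not produced a lattice surgery layout or re-optimized the code distances, and the added rotations and storage must be included in the error budget. We have also used a deterministic latency model, whereas a real block must wait for the slowest of its decoders. Finally, a tenfold reduction in runtime from lookahead alone is far out of reach with our present gadget sizes. Finding smaller gadgets for moderate $k$ is the most direct way to make such a reduction practical.

\appendix

\section{Composition Formulas}
\label{sec:composition}

The formulas we use are classical; see, for example, Ref.~\cite{Shapiro2000}. For $n=4$, we identify $q$ with the determinant of a $2\times2$ matrix over $\mathbb F_2$ and let $\mu$ be matrix multiplication. This has $\sigma=4$ and eight monomials.

For $n=8$, we use Zorn's description of the split octonions. Write $u=(g,\mathbf a,\mathbf b,h)$, with $g,h\in\mathbb F_2$ and $\mathbf a,\mathbf b\in\mathbb F_2^3$, so that $q(u)=gh+\mathbf a\cdot\mathbf b$. Denote the components of $v$ by primes, and set
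\begin{equation}
\mu(u,v)=\big(gg'+\mathbf a\cdot\mathbf b',\ \ g\mathbf a'+h'\mathbf a+\mathbf b\times\mathbf b',\ \ g'\mathbf b+h\mathbf b'+\mathbf a\times\mathbf a',\ \ hh'+\mathbf b\cdot\mathbf a'\big).
\end{equation}
When $q(\mu(u,v))$ is expanded, the triple products vanish because each has a repeated vector. The terms $gg'\,\mathbf b\cdot\mathbf a'$ and $hh'\,\mathbf a\cdot\mathbf b'$ each occur twice and cancel. The identity
\begin{equation}
(\mathbf b\times\mathbf b')\cdot(\mathbf a\times\mathbf a')=(\mathbf a\cdot\mathbf b)(\mathbf a'\cdot\mathbf b')+(\mathbf a\cdot\mathbf b')(\mathbf b\cdot\mathbf a')
\end{equation}
then leaves $(gh+\mathbf a\cdot\mathbf b)(g'h'+\mathbf a'\cdot\mathbf b')$, as required. This map has $\sigma=8$ and 32 monomials, and each variable occurs in four of them.

Setting pairs of variables to zero gives formulas for shorter arguments. For longer ones, we split $u$ and $v$ into pieces and concatenate the maps for all pairs of pieces, which is valid because $q$ is additive over the pieces. Pieces of lengths $n_1$ and $n_2$ contribute $n_1n_2/2$ monomials. For $28=8+8+8+4$, this gives $\sigma=15\times8+4=124$ and 392 monomials.

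\section{Replacing Feedforward with Toffoli Gates}
\label{sec:linearization}

This appendix adapts two known ideas. Conditional $S$ gates can be applied by a branching program in the earlier outcomes, at the cost of a more complicated Pauli frame~\cite{Speelman2016}. In addition, a diagonal gate controlled by a single $X$ outcome becomes a multi-controlled NOT gate before the measurement~\cite{Folkertsma2026}. We give a self-contained version with the counts that we need.

After a fixed single-qubit Clifford gate, the two bases of a correction qubit can be taken to be $X$ and $Y$, with bras
\begin{equation}
\bra{b,y}'=2^{-1/2}\sum_{x\in\{0,1\}}i^{-bx}(-1)^{yx}\bra{x}. \label{eq:xy}
\end{equation}
We write $\bra{\Phi'_{a,y}}$ for \cref{eq:basis} in this convention. For a directed acyclic graph $A$, define
\begin{equation}
\Omega(A)=\sum_{p}2^{|p|},
\end{equation}
where the sum is over nonempty directed paths and $|p|$ is the number of vertices in $p$. Let $h$ be the largest value of $|p|$.

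To each vertex $j$, assign a correction qubit $c_j$ and an offset qubit $r_j$. We construct an isometry $L_A$ that appends ancillas in a stabilizer state and then applies a circuit $\Pi$ of Toffoli gates. It has the following properties.
\begin{enumerate}
\item[(i)] Measuring all outputs in the $X$ basis applies a bra proportional to $\bra{0,a}_r\otimes\bra{\Phi'_{a,y}}_c$, where $a$ and $y$ are known functions of the outcomes.
\item[(ii)] Measuring all outputs in the $Z$ basis applies a bra proportional to a known computational basis bra on $r$ and $c$.
\item[(iii)] There are at most $3\Omega(A)/2$ qubits and $h\,\Omega(A)/2$ Toffoli gates, and the gates form $h$ commuting layers.
\end{enumerate}
Property (ii) holds for any isometry of this form, because $\Pi$ permutes the computational basis.

A \emph{program} is a directed acyclic multigraph with a source and a sink, in which each edge $e$ is labelled by the $X$ outcome $\lambda_e$ of one qubit. Its value is the sum, over paths from the source to the sink, of the products of their labels. We process the vertices of $A$ in order, and build a program $\mathcal Y_j$ with value $y_j$ at stage $j$.

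First, place copies of the programs $\mathcal Y_i$ with $i\to j$ in parallel, identifying their sources and identifying their sinks. Add an edge from the source to the sink labelled by the outcome $a_j$ of $r_j$. The result is a program $\mathcal B_j$ with value $b_j$. For each of its inner nodes $\ell$, prepare qubits $u_\ell,v_\ell$ in the state $\mathrm{CZ}\ket{++}$. For its sink $\top$, prepare $v_\top$ in the state $S\ket{+}$, and let $c_j$ serve as the $u$ qubit of the source. For each edge $e$ from $\ell'$ to $\ell$, apply a Toffoli gate whose controls are $u_{\ell'}$ and $v_\ell$, and whose target is the qubit that labels $e$.

The qubits $c_j$, $u_\ell$, and $v_\ell$ are used only as targets after stage $j$, and the offset qubits are never used otherwise. Their $X$ measurements can therefore be moved ahead of the later stages, and the Toffoli gate for $e$ becomes the phase $(-1)^{\lambda_eu_{\ell'}v_\ell}$. Denote the outcomes on $c_j$, $u_\ell$, and $v_\ell$ by $\eta$, $\xi_\ell$, and $\theta_\ell$, and let $c_j$ have the computational basis value $x$. Summing over $v_\ell$ at each inner node imposes
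\begin{equation}
u_\ell=\theta_\ell+\sum_{e:\,\ell'\to\ell}\lambda_eu_{\ell'}.
\end{equation}
These equations have a unique solution, in which $u_\ell$ equals $x\phi_\ell$ plus a constant. Here, $\phi_\ell$ is the path sum from the source to $\ell$.

The sum over $v_\top$ gives $1+i(-1)^z=(1+i)\,i^{-z}$, where the bit $z$ is
\begin{equation}
z=\theta_\top+\sum_{e:\,\ell'\to\top}\lambda_eu_{\ell'}=b_jx+\kappa,
\qquad \kappa=\sum_\ell\theta_\ell\,\psi_\ell.
\end{equation}
The last sum includes the sink, and $\psi_\ell$ is the path sum from $\ell$ to the sink, with $\psi_\top=1$. Since $i^{-z}=i^{-\kappa}\,i^{-b_jx}(-1)^{b_j\kappa x}$, the bra applied to $c_j$ is proportional to $\bra{b_j,y_j}'$, with
\begin{equation}
y_j=\eta+\sum_\ell\xi_\ell\phi_\ell+b_j\kappa. \label{eq:yj}
\end{equation}

To obtain $\mathcal Y_j$, take two copies of $\mathcal B_j$ and delete the source of the second. Use the source of the first copy and the sink of the second. Add an edge labelled $\eta$ between these two nodes, an edge labelled $\xi_\ell$ from each inner node $\ell$ of the first copy to the new sink, and an edge labelled $\theta_\ell$ from the sink of the first copy to each node $\ell$ of the second. The three kinds of new edges produce the three terms of \cref{eq:yj}. This proves (i).

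The number of inner nodes of $\mathcal Y_j$ is
\begin{equation}
\nu_j=1+2\sum_{i\to j}\nu_i=\sum_{p\text{ ending at }j}2^{|p|-1}. \label{eq:nu}
\end{equation}
Stage $j$ has $\nu_j+1\le2\nu_j$ qubits, not counting $r_j$. As $\sum_j\nu_j=\Omega(A)/2$, the bound on the number of qubits follows.

In passing from $\mathcal B_j$ to $\mathcal Y_j$, each new label occurs once, and the number of occurrences of each old label at most doubles. Hence, a qubit of stage $i$ is the target of at most
\begin{equation}
\sum_{p\text{ from }i\text{ to }j}2^{|p|-2} \label{eq:reads}
\end{equation}
gates of a later stage $j$. Likewise, at most $\nu_j$ gates of stage $j$ target offset qubits. We multiply \cref{eq:reads} by $2\nu_i$ and join each path in \cref{eq:nu} to each path leaving $i$. A joined path $p$ arises in $|p|-1$ ways, each with weight $2^{|p|-1}$. The total number of gates is therefore at most $\sum_p|p|\,2^{|p|-1}\le h\,\Omega(A)/2$. Finally, stages at the same depth in $A$ never target one another's controls, so their gates commute. This proves (iii).

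\section{The General Lookahead Gadget}
\label{sec:switch}

\subsection{Switching a Diagonal Gate}

Let $W$ be a diagonal gate on a register $R$ that equals, up to a Pauli operator and a phase, a sequence of rotations $e^{-i\pi P_l/8}$ with anti-commutation graph $A'$. We construct an encoding that allows us to choose later between $I$ and $W$, up to a known product of $Z$ operators.

Copy $R$ into a register $R'$ using CNOT gates. For each rotation in order, prepare $r_l$ in $\ket{+}$ and $c_l$ in $T\ket{+}$, apply a CZ gate between them, and apply $P_l$ to $R'$ controlled on $r_l$. Then apply $L_{A'}$ to the qubits $r_l$ and $c_l$.

If the outputs of $L_{A'}$ are measured in the $Z$ basis, then by (ii) the register $R'$ receives a known Pauli operator. If they are measured in the $X$ basis, then by (i) and \cref{eq:xy} the $l$th step multiplies the eigenspace $P_l=(-1)^\epsilon$ by a factor proportional to
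\begin{equation}
\sum_{r,c\in\{0,1\}}(-1)^{r(\epsilon+c+a_l)}\,e^{i\pi c/4}\,i^{-b_lc}(-1)^{y_lc}.
\end{equation}
The sum over $r$ sets $c=\epsilon+a_l$ modulo 2, so the operator applied is proportional to
\begin{equation}
P_l^{y_l}\exp\big(-i\pi(-1)^{a_l+b_l}P_l/8\big).
\end{equation}
Because $a_l+b_l=\sum_iA'_{li}y_i$, commuting the byproducts to the left restores the sign of every rotation. Thus, $R'$ receives $W$ followed by a known Pauli operator.

In both cases, we measure $R'$ in the $X$ basis. Since $W$ is diagonal, the net operator on $R$ is proportional to $Z^\zeta$ in the first case and to $Z^\zeta W$ in the second, for a known string $\zeta$.

\subsection{Assembling the Gadget}

Given a block with graph $A$, prepare its offset qubits in $\ket{+}$, apply $L_A$, and call the whole output $R$. The gates
\begin{equation}
W_j=\Pi\,Z_{r_j}\Pi^{-1}
\end{equation}
are diagonal, as $\Pi$ is a permutation. A Toffoli gate with controls $u,v$ and target $t$ equals $\exp[i\pi(I-Z_u)(I-Z_v)(I-X_t)/8]$, which is a product of seven rotations up to a phase. Moving $Z_{r_j}$ to the left only changes the signs of some rotations. Hence, $W_j$ has the form required above, and we attach one switch to $R$ for each $j$.

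The group $G_0$ consists of $R$ and its copies. The group $G_j$ consists of the outputs of $L_{A'}$ in switch $j$, followed by Hadamard gates, so that $a_j=1$ turns the switch on. The switches then apply
\begin{equation}
Z^\zeta\prod_jW_j^{a_j}=Z^\zeta\,\Pi\,Z_r^a\,\Pi^{-1}
\end{equation}
to $R$. The factor $Z^\zeta$ flips known $X$ outcomes. The remaining factor has the same effect as preparing the offset qubits in the $X$ basis state with label $a$. Property (i) now gives \cref{eq:def}.

\subsection{Size of the Gadget}

Let $A$ have $k$ layers of at most $w$ vertices, and set $\rho=2w+1$. A path can skip an intermediate layer or visit one of its vertices with weight 2. By \cref{eq:nu}, a vertex in layer $l$ therefore has $\nu_j\le\rho^{l-1}$, and the stages of that layer contain at most $\rho^l$ qubits. By \cref{eq:reads}, each of these qubits is the target of at most $w\rho^{l'-l-1}\le\rho^{l'-l}/2$ gates in a layer $l'>l$. It follows that layer $l$ of $\Pi$ has at most $(l-1)\rho^l/2+w\rho^{l-1}\le k\rho^l$ gates.

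Two rotations in $\Pi$ anti-commute only if a control of the earlier Toffoli gate is the target of the later one. The earlier rotation must contain $Z$ on that qubit, and the later one must contain $X$. A gate in layer $l$ has two controls, and thus at most $\rho^{l'-l}$ such successors in layer $l'$. Consequently, at most $k\rho^k$ chains of gates occupy any given set of layers.

Along a chain of $g\ge2$ gates, there are four choices of rotation at each end and two at each inner gate. For $g=1$, there are seven choices. A chain therefore supports at most $4\times2^g$ paths, each of weight $2^g$. Summing over the nonempty sets of layers, the anti-commutation graph $A_\Pi$ of $\Pi$ satisfies
\begin{equation}
1+\Omega(A_\Pi)\le1+4k\rho^k\sum_{g=1}^k\binom kg4^g\le4k(5\rho)^k.
\end{equation}
A path in the graph $A'$ of $W_j$ consists of a path in $\Pi^{-1}$ followed by a path in $\Pi$, either of which may be empty. It has at most $2k$ vertices, and
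\begin{equation}
\Omega(A')\le\big(1+\Omega(A_\Pi)\big)^2\le16k^2(10w+5)^{2k}.
\end{equation}

There are at most $kw$ switches, and $R$ has $\mathcal O(\rho^k)$ qubits, so (iii) yields \cref{eq:size}. The encoder has $k$ Toffoli layers in $L_A$, one layer of $T$ gates, and at most $2k$ Toffoli layers in the switches, which run in parallel. The function $f$ consists of program evaluations, inverse Toffoli circuits of $\mathcal O(k)$ layers, and parities. Evaluating each program by repeated squaring of its adjacency matrix gives the classical size and depth stated in \cref{sec:general}.

\end{document}
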